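\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand\R{{\mathbb R}}
\newcommand\ee{{\mathcal E}}
\newcommand\JJ{{\mathcal J}}
\newcommand\DD{{\mathcal D}}
\newcommand\CC{{\mathcal C}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{When action ground states are energy ground states\\ in nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dovetta, Serra and Tilli proved that energy ground states of the focusing nonlinear Schr\"odinger equation are action ground states, and that the negative energy level is the Legendre--Fenchel transform of the action level. We study the two converse statements under Dirichlet conditions. Both hold on every planar rectangle in the whole range $2<p\le4$: there, positive solutions are unique at each frequency and their mass is strictly increasing. Both fail, in every dimension $N\ge2$ and for every power, on some smooth star--shaped domains arbitrarily close to convex ones. In fact, on such domains the action level can approximate, up to rescaling, any profile allowed by its elementary concavity property. We also prove that the action level is continuous on every open set.
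\end{abstract}

\noindent{\small AMS Subject Classification: 35Q55, 35J61, 35A02, 49J40.}
\smallskip

\noindent{\small Keywords: nonlinear Schr\"odinger, ground states, duality, normalized solutions, uniqueness, stress function}

\section{Introduction and main results}

In this paper we ask when the ground states of prescribed frequency of the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
\Delta u+|u|^{p-2}u=\lambda u,\qquad u\in H^1_0(\Omega),
\end{equation}
are also ground states of prescribed mass. The set $\Omega\subseteq\R^N$ is open and nonempty, and $2<p<2^*$, where $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ otherwise.

The \emph{mass} of $u$ is $\frac12\|u\|_2^2$. Its \emph{energy} and its \emph{action} are
\[
E(u)=\frac12\|\nabla u\|_2^2-\frac1p\|u\|_p^p,\qquad J_\lambda(u)=E(u)+\frac\lambda2\|u\|_2^2 .
\]
We denote by $\mathcal M_\mu$ the set of functions in $H^1_0(\Omega)$ of mass $\mu$, by $\mathcal N_\lambda=\{u\ne0: J_\lambda'(u)u=0\}$ the Nehari manifold, and by $\lambda_\Omega$ the infimum of the Dirichlet spectrum of $-\Delta$.

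\begin{definition}[Ground states]
For $\lambda\in\R$ and $\mu\ge0$, set
\[
\JJ(\lambda)=\inf_{\mathcal N_\lambda}J_\lambda,\qquad \ee(\mu)=\inf_{\mathcal M_\mu}E .
\]
Minimizers of the first problem are \emph{action ground states}, and minimizers of the second are \emph{energy ground states}.
\end{definition}

Dovetta, Serra and Tilli \cite[Theorems 1.2--1.3]{DST} proved that, on every $\Omega$,
\begin{equation}\label{dual}
-\ee(\mu)=\JJ^*(\mu):=\sup_{\lambda\in\R}\big(\lambda\mu-\JJ(\lambda)\big)\qquad\forall\mu\ge0,
\end{equation}
and that an energy ground state of positive mass is an action ground state at its own frequency (see \cite{JL} for general nonlinearities on $\R^N$). The converse statements are that every action ground state is an energy ground state, and that $\JJ$ coincides with
\[
\JJ^{**}(\lambda)=\sup_{\mu\ge0}\big(\lambda\mu+\ee(\mu)\big).
\]
They are of interest for $p\le2+4/N$, since otherwise $\ee(\mu)=-\infty$ for $\mu>0$ and both fail trivially. Two questions about them were left open in \cite{DST}. The first is whether $\JJ$ is always continuous at $-\lambda_\Omega$. The second is whether some domain carries two action ground states with the same frequency and different masses, which rules out the converse when $\Omega$ has finite measure \cite[Theorem 1.4]{DST}.

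Since then, the set of masses of action ground states on bounded domains has been described in \cite{DDGS}. For powers slightly below the $L^2$--critical one, energy ground states have been shown not to be unique on many metric graphs \cite{D}, where the converse then fails, and on polygons with Neumann conditions \cite{DSTe}; see also \cite{DG}. For the Dirichlet problem, the converse holds on $\R^N$ by scaling, and on balls by the monotonicity of the mass proved in \cite{NTV}. We know of no other bounded Euclidean domain on which it has been decided, in either direction.

Our first result answers the first question and gives an exact criterion for the converse. It requires no assumption on $\Omega$.

\begin{theorem}\label{THM:general}
Let $\Omega\subseteq\R^N$ be any nonempty open set and let $p\in(2,2^*)$.
\begin{itemize}
\item[(i)] If $\JJ_{\R^N}(\lambda)=\JJ_{\R^N}(1)\,\lambda_+^{\frac p{p-2}-\frac N2}$ denotes the action level of $\R^N$, then
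\begin{equation}\label{sandwich}
\JJ_{\R^N}(\lambda)\le\JJ(\lambda)\le\JJ_{\R^N}(\lambda+\lambda_\Omega)\qquad\forall\lambda\in\R .
\end{equation}
In particular, $\JJ(-\lambda_\Omega)=0$ and $\JJ$ is continuous on $\R$.
\item[(ii)] An action ground state of frequency $\lambda$ is an energy ground state if and only if $\JJ(\lambda)=\JJ^{**}(\lambda)$. In this case $\JJ^{**}$ is differentiable at $\lambda$, and every action ground state of frequency $\lambda$ has mass $(\JJ^{**})'(\lambda)$.
\end{itemize}
\end{theorem}

The problem is therefore to decide when $\JJ$ is convex. Our main positive result does this for rectangles, in the whole range of powers. When $p=2+4/N$, we write $\mu_N=\JJ_{\R^N}(1)$ for the mass of the soliton.

\begin{theorem}\label{THM:rect}
Let $\Omega\subseteq\R^2$ be a product of two open intervals, bounded or not, and let $2<p\le4$. Then $\JJ=\JJ^{**}$, and every action ground state is an energy ground state. If $\Omega$ is bounded, then moreover:
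\begin{itemize}
\item[(i)] for every $\lambda>-\lambda_\Omega$, equation \eqref{nls} has exactly one positive solution $U_\lambda$;
\item[(ii)] the mass $\mu(\lambda)$ of $U_\lambda$ is of class $C^1$, with $\mu'>0$. It maps $(-\lambda_\Omega,+\infty)$ onto $(0,+\infty)$ if $p<4$, and onto $(0,\mu_2)$ if $p=4$;
\item[(iii)] $\pm U_\lambda$ are the only action ground states of frequency $\lambda$ and the only energy ground states of mass $\mu(\lambda)$.
\end{itemize}
\end{theorem}

Part $(i)$ seems to be new as well. For $\lambda=0$ it is due to Dancer \cite{Da} (see also \cite{DGP}), and that case has very recently been extended to convex planar domains \cite{CLPZZ,BCDT}. For the square, with $p\in\{3,4\}$ and $\lambda\le0$, it was obtained by computer--assisted proofs in \cite{MPPR1,MPPR2}. Our argument rests on identity \eqref{key}, which writes the second variation at fixed mass as a sum of four nonnegative terms.

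Theorem \ref{THM:rect} does not survive small deformations of long rectangles. It was observed in \cite[Section 3]{DST} that $\JJ^{1-2/p}$ is concave on $(-\lambda_\Omega,+\infty)$, and it is also increasing. The next result shows that, up to rescaling and an arbitrarily small error, nothing else restricts its profile, even on nearly convex domains.

\begin{theorem}\label{THM:univ}
Let $N\ge2$, $p\in(2,2^*)$, $k\in\mathbb N$ and $\eta>0$. Let $g:[0,1]\to(0,+\infty)$ be concave, strictly increasing and piecewise affine. There exist a smooth bounded convex domain $K\subset\R^N$ of inradius $1$, a diffeomorphism $\Phi$ with $\|\Phi-\mathrm{id}\|_{C^k(K)}<\eta$, and numbers $a,b>0$, $\lambda_0\in\R$, such that $\Omega=\Phi(K)$ is smooth and star--shaped, $\lambda_0>-\lambda_\Omega$, and:
\begin{itemize}
\item[(i)] $\big|a\,\JJ(\lambda_0+bs)^{1-2/p}-g(s)\big|<\eta$ for every $s\in[0,1]$;
\item[(ii)] for every corner $\bar s\in(0,1)$ of $g$ there are $s$, with $|s-\bar s|<\eta$, and two action ground states of frequency $\lambda_0+bs$ whose masses have ratio within $\eta$ of $g'_-(\bar s)/g'_+(\bar s)$.
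\end{itemize}
If smoothness is not required, $K$ can be taken to be a right circular cylinder (a rectangle if $N=2$).
\end{theorem}

This answers the second question of \cite{DST}. The mass of action ground states can jump at arbitrarily many frequencies, and by arbitrarily large factors.

\begin{corollary}\label{cor}
For every $N\ge2$ and every $p\in(2,2+4/N]$ there are smooth bounded star--shaped domains, arbitrarily close to convex ones in the sense of Theorem \ref{THM:univ}, with the following property. For some $-\lambda_\Omega<\lambda_-<\lambda_+<+\infty$, there holds $\JJ>\JJ^{**}$ on $(\lambda_-,\lambda_+)$, and no action ground state with frequency in this interval is an energy ground state. Furthermore, there are two energy ground states with the same mass and with frequencies $\lambda_-$ and $\lambda_+$.
\end{corollary}

\begin{remark}
These results suggest that the converse holds on every convex domain when $p\le2+4/N$. We have not been able to prove this. Our proof uses both the dimension and the rectangular shape, most importantly in Lemma \ref{lem:theta}.
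\end{remark}

Section \ref{sec:gen} collects the basic properties of $\JJ$ and proves Theorem \ref{THM:general}. Rectangles are treated in Section \ref{sec:rect}, and the domains of Theorem \ref{THM:univ} and Corollary \ref{cor} are built in Section \ref{sec:univ}.

\medskip
\noindent\textbf{Notation.} We set $q=p-2$ and $\kappa=\frac12-\frac1p$, and $\|\cdot\|_r$ is the $L^r$ norm. For a tensor $A$, $|A|^2$ is the sum of the squares of its entries, and $A:B$ is the corresponding scalar product.

\section{Preliminaries and proof of Theorem \ref{THM:general}}\label{sec:gen}

By \cite[Lemma 2.4]{DST}, $\JJ$ is nondecreasing on $\R$, vanishes on $(-\infty,-\lambda_\Omega)$ and is continuous on $\R\setminus\{-\lambda_\Omega\}$. Its biconjugate $\JJ^{**}$ is its largest convex minorant. Projecting functions on $\mathcal N_\lambda$, one finds
\begin{equation}\label{Jh}
\JJ(\lambda)=\kappa\,h(\lambda)^{\frac p{p-2}}>0\quad\text{for }\lambda>-\lambda_\Omega,\qquad
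h(\lambda):=\inf_{u\in H^1_0(\Omega)\setminus\{0\}}\frac{\|\nabla u\|_2^2+\lambda\|u\|_2^2}{\|u\|_p^2}.
\end{equation}
Action ground states are the minimizers of this quotient normalized by $\|u\|_p^{p-2}=h(\lambda)$. If $\Omega$ is bounded, they exist for every $\lambda>-\lambda_\Omega$.

The upper bound in \eqref{sandwich} comes from averaging over translations, a device used by Lieb \cite{L} for the first eigenvalue.

\begin{proof}[Proof of Theorem \ref{THM:general}]
\emph{Step 1: proof of (i).} The lower bound follows from $H^1_0(\Omega)\subset H^1(\R^N)$. For the upper bound, let $\lambda>-\lambda_\Omega$. Take $\varphi\in C_c^\infty(\Omega)$ with $\|\varphi\|_2=1$ and $\psi\in C_c^\infty(\R^N)$ with $\|\psi\|_p=1$, and set $\psi_y=\psi(\cdot-y)$. By H\"older's inequality,
\[
\int_\Omega\varphi^2|\psi_y|^p\,dx=\int_\Omega(\varphi\psi_y)^2|\psi_y|^{p-2}\,dx\le\|\varphi\psi_y\|_p^2 .
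\]
The left--hand side has integral $1$ over $y\in\R^N$. Hence
\begin{align*}
h(\lambda)\le h(\lambda)\int_{\R^N}\|\varphi\psi_y\|_p^2\,dy&\le\int_{\R^N}\big(\|\nabla(\varphi\psi_y)\|_2^2+\lambda\|\varphi\psi_y\|_2^2\big)\,dy\\
&=\|\nabla\psi\|_2^2+\big(\lambda+\|\nabla\varphi\|_2^2\big)\|\psi\|_2^2,
\end{align*}
where the mixed term vanishes because $\int\psi\nabla\psi=0$. Taking the infimum over $\varphi$ and $\psi$ gives \eqref{sandwich} for $\lambda>-\lambda_\Omega$. Since $\frac p{p-2}>\frac N2$, it follows that $\JJ(\lambda)\to0$ as $\lambda\downarrow-\lambda_\Omega$. By monotonicity $\JJ=0$ on $(-\infty,-\lambda_\Omega]$, and $(i)$ is proved.
\medskip

\noindent\emph{Step 2: proof of (ii).} Let $v$ be an action ground state of frequency $\lambda$ and mass $\mu$. As $\JJ(\lambda)=\kappa\|v\|_p^p>0$, we have $\lambda>-\lambda_\Omega$. If $v$ is an energy ground state, then
\[
\JJ(\lambda)=\ee(\mu)+\lambda\mu\le\JJ^{**}(\lambda)\le\JJ(\lambda).
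\]
Conversely, assume $\JJ(\lambda)=\JJ^{**}(\lambda)$ and let $m$ be any subgradient of $\JJ^{**}$ at $\lambda$. Testing \eqref{Jh} with $v$ we obtain, for small $|t|$,
\[
\JJ(\lambda)+mt\le\JJ(\lambda+t)\le\kappa\|v\|_p^p\Big(1+\frac{2\mu t}{\|v\|_p^p}\Big)^{\frac p{p-2}}=\JJ(\lambda)+\mu t+O(t^2).
\]
Thus $m=\mu$, so that $(\JJ^{**})'(\lambda)=\mu$. Moreover, the supremum in \eqref{dual} is attained at $\lambda$, which gives $\ee(\mu)=\JJ(\lambda)-\lambda\mu=E(v)$.
\end{proof}

\section{Proof of Theorem \ref{THM:rect}}\label{sec:rect}

Until the last step of this section, $\Omega=(-a_1,a_1)\times(-a_2,a_2)$. Numerical subscripts on functions denote partial derivatives. We fix an arbitrary positive solution $u$ of \eqref{nls} and set
\[
L=-\Delta+\lambda-(p-1)u^{q},\qquad\text{so that}\qquad J_\lambda''(u)w^2=\langle Lw,w\rangle,\quad Lu=-q\,u^{p-1}.
\]
The function $u$ is smooth in $\Omega$ and belongs to $H^2(\Omega)$, hence it is H\"older continuous on $\overline\Omega$. By the moving plane theorem \cite[Theorem 1.3]{BN}, $u$ is even in each variable, and $u_i<0$ in $\Omega\cap\{x_i>0\}$. Hopf's lemma, applied to $u_i$, gives $u_{ii}(0)<0$.

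\subsection{Regularity and the stress function}

We will need to solve an equation with weight $u^2$ up to the boundary, corners included. To do so, we lift the problem to a closed manifold. Let
\[
\varphi(x)=\cos\frac{\pi x_1}{2a_1}\,\cos\frac{\pi x_2}{2a_2},
\]
and let $X$ be the product of two round three--dimensional spheres of radii $2a_1/\pi$ and $2a_2/\pi$. We read $x_i\in[-a_i,a_i]$ as the signed distance from the equator of the $i$--th sphere. Functions on $\overline\Omega$ are then the $SO(3)\times SO(3)$--invariant functions on $X$. For them, the volume element is a multiple of $\varphi^2dx$ and $\Delta_X=\varphi^{-2}\dive(\varphi^2\nabla\,\cdot\,)$.

Let $\CC^k$ be the space of invariant functions of class $C^k(X)$. Restriction to meridians shows that its elements belong to $C^k(\overline\Omega)$ and, if $k\ge1$, have zero normal derivative on the sides of $\Omega$.

\begin{lemma}\label{lem:reg}
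The function $u/\varphi$ belongs to $\CC^2$ and is positive on $\overline\Omega$. If $\psi\in H^1_0(\Omega)$ and $L\psi$ is a multiple of $u$, then $\psi/\varphi\in\CC^2$. Finally, if $w/\varphi\in\CC^2$ and $\int_\Omega uw=0$, there exists $f\in\CC^3$ such that
\begin{equation}\label{wf}
w=\nabla f\cdot\nabla u+\tfrac12u\,\Delta f .
\end{equation}
\end{lemma}

\begin{proof}
Write $\tilde v=v/\varphi$. For $v\in C_c^\infty(\Omega)$ we have $\int_\Omega(|\nabla v|^2-\lambda_\Omega v^2)=\int_\Omega\varphi^2|\nabla\tilde v|^2$. The part of $X$ lying over $\partial\Omega$ has codimension $3$, hence zero capacity. Therefore $v\mapsto\tilde v$ is an isomorphism of $H^1_0(\Omega)$ onto the invariant subspace of $H^1(X)$. Averaging test functions over the group, we see that $\tilde u$ is a weak solution of
\[
-\Delta_X\tilde u+(\lambda+\lambda_\Omega-u^q)\,\tilde u=0\qquad\text{on }X .
\]
The potential is H\"older continuous. Thus $\tilde u\in C^{2,\alpha}(X)$ for some $\alpha\in(0,1)$, and $\tilde u>0$ by the strong maximum principle. The same regularity argument applies to $\tilde\psi$.

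Equation \eqref{wf} reads $\dive(u^2\nabla f)=2uw$, that is, $\dive_X(\tilde u^2\nabla f)=2\tilde u\tilde w$. The right--hand side has zero mean on $X$, so there is a unique solution with zero mean. It is invariant by uniqueness, and of class $C^{3,\alpha}$ by Schauder's estimates.
\end{proof}

In particular, $u\in C^2(\overline\Omega)$ and its normal derivative vanishes only at the corners. By \eqref{nls}, the stress tensor
\begin{equation}\label{S}
\begin{split}
S&=2\,\nabla u\otimes\nabla u-\Big(|\nabla u|^2+\lambda u^2-\frac2pu^p\Big)I\\
&=2\,\nabla u\otimes\nabla u-\Big(\frac12\Delta(u^2)+\frac qp\,u^p\Big)I
\end{split}
\end{equation}
is divergence free. As in plane elasticity, we represent it by an Airy stress function, namely
\[
\Theta(x)=2\int_{x_1}^{a_1}\!\!\int_{x_2}^{a_2}u_1u_2\,dy_2\,dy_1 .
\]

\begin{lemma}\label{lem:theta}
The function $\Theta$ belongs to $C^2(\overline\Omega)$ and vanishes on $\partial\Omega$ together with its gradient. Moreover,
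\begin{equation}\label{split}
S=S^++D^2\Theta-(\Delta\Theta)I,\qquad S^+:=\begin{pmatrix}u_1(a_1,x_2)^2&0\\0&u_2(x_1,a_2)^2\end{pmatrix},
\end{equation}
and
\begin{equation}\label{bounds}
0\le\Theta\le\tfrac12u^2\qquad\text{in }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: proof of \eqref{split}.} The function $u_1u_2$ is of class $C^1(\overline\Omega)$, odd in each variable, and zero on $\partial\Omega$. This gives the first assertion, and shows that $\Theta$ is even in each variable. Denote the entries of $S$ by $S^{ij}$. Then $\Theta_{12}=2u_1u_2=S^{12}$ and, since $\dive S=0$,
\[
\Theta_{11}=-\int_{x_2}^{a_2}\partial_1S^{12}\,dy_2=\int_{x_2}^{a_2}\partial_2S^{22}\,dy_2=u_2(x_1,a_2)^2-S^{22}.
\]
Exchanging the variables completes the proof of \eqref{split}.
\medskip

\noindent\emph{Step 2: $\ell=\log u$ is superharmonic.} Consider the classical $P$--function (see \cite{Sp})
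\[
P=|\nabla u|^2-\lambda u^2+\frac2pu^p .
\]
As $u^2\Delta\ell=-P-\frac qpu^p$, it is enough to prove that $P\ge0$. Let $C=(\Delta u)I-D^2u$. By \eqref{nls}, $\nabla P=-2C\nabla u$ and $\Delta P=-4\det C$. The Cayley--Hamilton identity $C^2-(\Delta u)C+(\det C)I=0$ then yields
\begin{equation}\label{Peq}
|\nabla u|^2\Delta P=\big(\nabla P+2\Delta u\,\nabla u\big)\cdot\nabla P .
\end{equation}
Suppose that $\min_{\overline\Omega}P<0$. The minimum is not attained on $\partial\Omega$, where $P\ge0$. It is not attained at the origin either, where $\Delta P=-4u_{11}u_{22}<0$. In the connected set $\Omega\setminus\{0\}$ we have $\nabla u\ne0$, so \eqref{Peq} and the strong maximum principle force $P$ to be a negative constant. This contradicts its boundary values.
\medskip

\noindent\emph{Step 3: $\ell_{12}\ge0$ in $R=(0,a_1)\times(0,a_2)$.} Let $\mathcal L=\Delta+2\nabla\ell\cdot\nabla$ and $\sigma=-\ell_1-\ell_2$, which is positive in $R$. Differentiating $\Delta\ell+|\nabla\ell|^2=\lambda-u^q$, we obtain in $R$
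\[
\mathcal L\sigma+qu^q\sigma=0,\qquad \mathcal L\ell_{12}+(qu^q+2\Delta\ell)\,\ell_{12}=-q^2u^q\ell_1\ell_2<0 .
\]
Hence $z=\ell_{12}/\sigma$ satisfies
\begin{equation}\label{zeq}
\mathcal Lz+2\nabla\log\sigma\cdot\nabla z+2(\Delta\ell)\,z<0\qquad\text{in }R .
\end{equation}
We check that $z$ tends to $0$ on $\partial R$. By Lemma \ref{lem:reg}, $\ell-\log\varphi\in C^2(\overline\Omega)$. Thus $\ell_{12}$ is bounded, while $\sigma\to+\infty$ at $\partial R\cap\partial\Omega$. Near any point of $\partial R\cap\Omega$ we have $\ell_{12}=O(x_1x_2)$ by oddness, and $\sigma\ge c|x|$ for some $c>0$ (at the origin, because $u_{ii}(0)<0$). If $z$ were negative somewhere, it would therefore have a negative interior minimum. By Step 2 the left--hand side of \eqref{zeq} would be nonnegative there, a contradiction.
\medskip

\noindent\emph{Step 4: proof of \eqref{bounds}.} By symmetry, we may take $x\in R$. Then $\Theta(x)\ge0$, because $u_1u_2>0$ in $R$. Since $\partial_{12}(\frac12u^2-\Theta)=uu_{12}-u_1u_2=u^2\ell_{12}$, Step 3 gives
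\[
\tfrac12u(x)^2-\Theta(x)=\int_{x_1}^{a_1}\!\!\int_{x_2}^{a_2}u^2\ell_{12}\,dy_2\,dy_1\ge0 .\qedhere
\]
\end{proof}

\subsection{The second variation at fixed mass}

We compute the second variation by transporting the density $u^2$ along a gradient field, as in McCann's displacement interpolation \cite{M}.

\begin{proposition}\label{prop:key}
Let $f\in\CC^3$, let $A=D^2f$, and let $w$ be given by \eqref{wf}. Then
\begin{equation}\label{key}
\begin{split}
\langle Lw,w\rangle=\int_\Omega\Big[\,&\frac32\,S^+:A^2+\Big(u^2-\frac32\Theta\Big)T+\frac38\,\Theta\,|\nabla\Delta f|^2\\
&+\frac q{4p}\,u^p\big(4|A|^2-q(\Delta f)^2\big)\Big]dx,
\end{split}
\end{equation}
where
\[
T=|D^3f|^2-\tfrac34|\nabla\Delta f|^2=\tfrac14(f_{111}-3f_{122})^2+\tfrac14(f_{222}-3f_{112})^2 .
\]
In particular, if $2<p\le4$, then $\langle Lw,w\rangle>0$ for every $w\ne0$ such that $w/\varphi\in\CC^2$ and $\int_\Omega uw=0$.
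\end{proposition}

\begin{proof}
The sides of $\Omega$ are straight and $\nabla f$ is tangent to them. Hence, for small $|t|$, the map $x\mapsto x+t\nabla f(x)$ is a $C^2$ diffeomorphism of $\overline\Omega$ onto itself. Let $j=\det(I+tA)$ and define $u^t\in H^1_0(\Omega)$ by
\[
u^t\big(x+t\nabla f(x)\big)=u(x)\,j(x)^{-1/2}.
\]
Since $u\in C^2(\overline\Omega)$, we have $u^t=u-tw+o(t)$ in $C^1(\overline\Omega)$. As $J_\lambda'(u)=0$, it follows that
\[
2J_\lambda(u^t)=2J_\lambda(u)+t^2\langle Lw,w\rangle+o(t^2).
\]
On the other hand, a change of variables gives $\|u^t\|_2=\|u\|_2$ and
\[
\|\nabla u^t\|_2^2=\int_\Omega\Big|(I+tA)^{-1}\Big(\nabla u-\frac u2\nabla\log j\Big)\Big|^2,\qquad\|u^t\|_p^p=\int_\Omega u^pj^{-q/2}.
\]
We insert $\log j=t\Delta f-\frac{t^2}2|A|^2+O(t^3)$ and compare the coefficients of $t^2$:
\begin{align*}
\langle Lw,w\rangle=\int_\Omega\Big[\,&3|A\nabla u|^2+\nabla(u^2)\cdot\Big(A\nabla\Delta f+\frac14\nabla|A|^2\Big)+\frac{u^2}4|\nabla\Delta f|^2\\
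&-\frac q{4p}u^p\big(2|A|^2+q(\Delta f)^2\big)\Big].
\end{align*}
By the second line of \eqref{S} and an integration by parts,
\[
\int_\Omega3|A\nabla u|^2=\int_\Omega\Big[\frac32S:A^2-\frac34\nabla(u^2)\cdot\nabla|A|^2+\frac{3q}{2p}u^p|A|^2\Big].
\]
Setting $Y=A\nabla\Delta f-\frac12\nabla|A|^2$, we arrive at
\begin{equation}\label{pre}
\langle Lw,w\rangle=\int_\Omega\Big[\frac32S:A^2+\nabla(u^2)\cdot Y+\frac{u^2}4|\nabla\Delta f|^2+\frac q{4p}u^p\big(4|A|^2-q(\Delta f)^2\big)\Big].
\end{equation}
Now $Y=\dive(A^2)-\nabla|A|^2$, so Lemma \ref{lem:theta} gives
\[
\int_\Omega S:A^2=\int_\Omega S^+:A^2-\int_\Omega\nabla\Theta\cdot Y .
\]
For smooth $f$ one has $\dive Y=|\nabla\Delta f|^2-|D^3f|^2$. Hence, for every $\zeta\in C^1(\overline\Omega)$ vanishing on $\partial\Omega$,
\[
\int_\Omega\nabla\zeta\cdot Y=\int_\Omega\zeta\,\Big(T-\frac14|\nabla\Delta f|^2\Big),
\]
and this extends to $f\in C^3(\overline\Omega)$ by density. Taking $\zeta=u^2-\frac32\Theta$ turns \eqref{pre} into \eqref{key}.

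For the last assertion, write $w$ as in \eqref{wf} by Lemma \ref{lem:reg}. The second and third terms in \eqref{key} are nonnegative by \eqref{bounds}. So is the fourth, because $(\Delta f)^2\le2|A|^2$ and $q\le2$. Since $S^+$ is positive definite in $\Omega$, the first term has positive integral unless $A\equiv0$. In that case $\nabla f$ is constant and tangent to all four sides, so that $\nabla f=0$ and $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:rect}]
\emph{Step 1: nondegeneracy and slope.} Suppose that $\psi\in H^1_0(\Omega)$ satisfies $L\psi=-cu$ with $c\in\R$. Let $w=\psi-tu$, where $t=\|u\|_2^{-2}\int_\Omega u\psi$. Then $\int_\Omega uw=0$, $w/\varphi\in\CC^2$ by Lemma \ref{lem:reg}, and
\begin{equation}\label{slope}
\langle Lw,w\rangle=c\int_\Omega u\psi-q\,t^2\|u\|_p^p .
\end{equation}
If $c=0$, Proposition \ref{prop:key} forces $w=0$, and then $t=0$ by \eqref{slope}. Thus $L:H^1_0\to H^{-1}$ is injective, and invertible by the Fredholm alternative. If $c=1$, then $w\ne0$, because $u$ is not a multiple of $Lu$. In this case \eqref{slope} gives $\int_\Omega u\psi>0$.

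Testing \eqref{nls} with $\varphi$ shows that positive solutions exist only for $\lambda>-\lambda_\Omega$. We apply the implicit function theorem to $-\Delta u+\lambda u-u_+^{p-1}=0$. Near any positive solution, the solutions form a unique $C^1$ curve $\lambda\mapsto U_\lambda$ of positive functions, and $L\partial_\lambda U_\lambda=-U_\lambda$. The mass therefore has positive derivative along this curve.
\medskip

\noindent\emph{Step 2: uniqueness.} We continue such a curve to the left, on a maximal interval $(\lambda_*,\lambda_0]$ with $\lambda_*\ge-\lambda_\Omega$. Along it,
\begin{equation}\label{dJ}
\frac d{d\lambda}\,\kappa\|U_\lambda\|_p^p=\frac d{d\lambda}J_\lambda(U_\lambda)=\frac12\|U_\lambda\|_2^2>0 .
\end{equation}
So $U_\lambda$ is bounded in $L^p$, hence in $H^1_0$ because $U_\lambda\in\mathcal N_\lambda$, and then in $H^2$. As $\lambda\downarrow\lambda_*$, it converges along subsequences, in $H^1_0$ and uniformly, to a nonnegative solution. If $\lambda_*>-\lambda_\Omega$, the limit has action at least $\JJ(\lambda_*)>0$. It is then positive, and Step 1 extends the curve, against maximality. Hence $\lambda_*=-\lambda_\Omega$ and $\|U_\lambda\|_\infty\to0$.

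Now let $u\ne v$ be positive solutions with the same frequency $\lambda$. As $\int_\Omega uv(u^q-v^q)=0$, the difference $u-v$ changes sign. It is a Dirichlet eigenfunction of $-\Delta-W$ with eigenvalue $-\lambda<\lambda_\Omega$, for a potential $0\le W\le(p-1)\max\{u,v\}^q$. Since it is not a first eigenfunction, $\|W\|_\infty$ exceeds the gap between the first two Dirichlet eigenvalues of $\Omega$. Thus $u$ and $v$ cannot both be small. Any two of the above curves therefore coincide near $-\lambda_\Omega$ and, by local uniqueness, wherever both are defined. This proves uniqueness.

An action ground state exists for every $\lambda>-\lambda_\Omega$. Its modulus is again a ground state, hence a positive solution by the maximum principle. This proves $(i)$, and shows that the action ground states are $\pm U_\lambda$.
\medskip

\noindent\emph{Step 3: conclusion for bounded rectangles.} By \eqref{dJ}, $\JJ'=\mu$ on $(-\lambda_\Omega,+\infty)$. We have seen that $\mu'>0$ and that $\mu(\lambda)\to0$ as $\lambda\downarrow-\lambda_\Omega$. As $\lambda\to+\infty$, $\mu(\lambda)$ has the same limit as $\JJ(\lambda)/\lambda$, and $(ii)$ follows from \eqref{sandwich}.

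Being continuous, zero on $(-\infty,-\lambda_\Omega]$ and convex and increasing afterwards, $\JJ$ is convex on $\R$. So $\JJ=\JJ^{**}$, and each $U_\lambda$ is an energy ground state by Theorem \ref{THM:general}. Any energy ground state of mass $\mu(\lambda)$ is an action ground state by \cite[Theorem 1.3]{DST}, so it equals $\pm U_\lambda$ by $(ii)$. This proves $(iii)$.
\medskip

\noindent\emph{Step 4: unbounded products.} Such an $\Omega$ is an increasing union of bounded rectangles. By \eqref{Jh} and the density of $C_c^\infty(\Omega)$, their action levels converge to $\JJ$ pointwise on $(-\lambda_\Omega,+\infty)$. Hence $\JJ$ is convex there, and on $\R$ as in Step 3. Theorem \ref{THM:general} concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{THM:univ} and Corollary \ref{cor}}\label{sec:univ}

The domain will be a long tube with one slight bulge for each affine piece of $g$. We use the familiar fact that a slowly varying width acts as a one--dimensional potential (see \cite{FS} for the linear problem).

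\begin{proof}[Proof of Theorem \ref{THM:univ}]
Write $g(s)=\min_j(\alpha_j+m_js)$, with one index for each affine piece, so that $\alpha_j,m_j>0$. Let
\[
\DD_g=\big\{(s,g(s),m_j)\;:\;s\in[0,1],\ g(s)=\alpha_j+m_js\big\}\subset\R^3 .
\]
We will consider several problems of the form
\[
\gamma(s)=\min_{v\in\mathcal S}\big(Q(v)+s\|v\|_2^2\big),\qquad s\in[0,1],
\]
where $Q$ is a quadratic form and $\mathcal S$ is an $L^p$ sphere in $H^1_0$ of a bounded set. In particular, $\mathcal S$ is bounded in $L^2$. We call \emph{diagram} of such a problem the set of triples $(s,\gamma(s),\|v\|_2^2)$, with $v$ a minimizer at $s$. In all the cases below, Rellich's theorem shows that minimizers exist and that the diagram is compact.

We use the following standard observation. Suppose that a sequence of problems and a limit problem satisfy, whenever $s_n\to s$:
\begin{itemize}
\item[(a)] $\limsup_n\gamma_n(s_n)\le\gamma(s)$;
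\item[(b)] up to subsequences, minimizers at $s_n$ converge in $L^2$ to a competitor for the limit problem, whose value at $s$ is at most $\liminf_n\gamma_n(s_n)$.
\end{itemize}
Then that competitor is a minimizer and $\gamma_n(s_n)\to\gamma(s)$. Hence the diagrams are eventually contained in any given neighbourhood of the limit diagram. We fix a small $\delta>0$.
\medskip

\noindent\emph{Step 1: disjoint intervals.} The first Dirichlet eigenfunction of an interval $I$, normalized in $L^p$, has squared $L^2$ norm proportional to $|I|^{1-2/p}$. So we can choose $\Lambda>0$ and open intervals $I_j$, with disjoint closures contained in $(0,\Lambda)$, whose first eigenfunctions $e_j$ satisfy $\|e_j\|_p=1$ and $\|e_j\|_2^2=m_j$. Let $\nu_j$ be their eigenvalues and $O=\bigcup_jI_j$. For $\tau>0$, consider
\[
Q_\tau(v)=\sum_j\int_{I_j}\Big(\frac{|v'|^2-\nu_jv^2}\tau+\frac{\alpha_j}{m_j}v^2\Big),\qquad v\in H^1_0(O),\quad\|v\|_p=1 .
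\]
Testing with the $e_j$ shows that the level $\gamma_\tau$ is at most $g$. Let $\tau_n\to0$ and $s_n\to s$, and let $v_n$ be corresponding minimizers. Then $0\le\int_{I_j}(|v_n'|^2-\nu_jv_n^2)\le C\tau_n$. Up to subsequences, $v_n$ therefore converges uniformly to some $\sum_jc_je_j$ with $\sum_j|c_j|^p=1$, and
\[
g(s)\sum_jc_j^2\le\sum_jc_j^2(\alpha_j+m_js)\le\liminf_n\gamma_{\tau_n}(s_n)\le g(s).
\]
As $p>2$, we have $\sum_jc_j^2\ge1$, with equality only if a single $c_j$ is nonzero. Thus the limit is $\pm e_j$ for an index with $\alpha_j+m_js=g(s)$, and $\gamma_{\tau_n}(s_n)\to g(s)$. We fix $\tau$ so small that the diagram lies within distance $\delta$ of $\DD_g$.
\medskip

\noindent\emph{Step 2: a smooth potential.} Choose $V_0\in C_c^\infty(0,\Lambda)$ equal to $-\nu_j+\tau\alpha_j/m_j$ on each $I_j$. Choose also a smooth $W\ge0$ on $\R$ that vanishes exactly on $\overline O$ and equals $1$ outside a compact subset of $(0,\Lambda)$. For $M>0$, let $V=V_0+MW$ and
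\[
Q_M(v)=\frac1\tau\int_0^\Lambda\big(|v'|^2+Vv^2\big),\qquad v\in H^1_0(0,\Lambda),\quad\|v\|_p=1 .
\]
We let $M\to+\infty$, with the problem of Step 1 as limit. Condition (a) holds because $Q_M=Q_\tau$ on $H^1_0(O)$. Minimizers are then bounded in $H^1$ and satisfy $\int Wv^2\le C/M$. Their weak limits thus lie in $H^1_0(O)$, and (b) follows by lower semicontinuity. We fix $M$ so large that the diagram lies within distance $2\delta$ of $\DD_g$.
\medskip

\noindent\emph{Step 3: the tube.} Let $B$ be the unit ball of $\R^{N-1}$, with first Dirichlet eigenvalue $\nu$ and eigenfunction $\chi$, $\|\chi\|_2=1$. For small $\eps>0$, define
\[
\rho(r)=\Big(1+\frac{\eps^2}\nu\big(V(r)-M\big)\Big)^{-1/2},\qquad\Phi(t,y)=\big(t,\rho(\eps t)\,y\big),\quad(t,y)\in\R\times\R^{N-1}.
\]
The function $\rho-1$ has compact support in $(0,\Lambda)$ and is $O(\eps^2)$ together with each derivative. Let $K$ be a smooth convex domain such that
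\[
(0,\Lambda/\eps)\times B\subset K\subset(-1,\Lambda/\eps+1)\times B,
\]
or else the first of these two cylinders, and let $\Omega=\Phi(K)$. Then $\|\Phi-\mathrm{id}\|_{C^k(K)}=O(\eps^2)$. On the part of the boundary moved by $\Phi$, star--shapedness with respect to $(\Lambda/(2\eps),0)$ amounts to $\rho(r)-(r-\Lambda/2)\rho'(r)\ge0$, which holds strictly for small $\eps$. Elsewhere it follows from the convexity of $K$.

For $u\in H^1_0(\Omega)$ and $s\in[0,1]$, write
\[
u(t,y)=\rho(r)^{-\frac{N-1}2}w(r,z),\quad r=\eps t,\quad z=\frac y{\rho(r)},\qquad\lambda=\lambda_0+bs,
\]
where $\lambda_0=-\nu+\eps^2M$ and $b=\eps^2\tau$. Using $\nu\rho^{-2}=\nu+\eps^2(V-M)$, we find
\[
\|\nabla u\|_2^2+\lambda\|u\|_2^2=\eps\tau\big(Q_\eps(w)+s\|w\|_2^2\big),\qquad\eps\|u\|_2^2=\|w\|_2^2,
\]
with
\[
Q_\eps(w)=\frac1\tau\int\Big[\Big|\partial_rw-\frac{\rho'}\rho\Big(z\cdot\nabla_zw+\frac{N-1}2w\Big)\Big|^2+Vw^2+\frac{|\nabla_zw|^2-\nu w^2}{\eps^2\rho^2}\Big]dr\,dz .
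\]
We minimize under the constraint
\[
\eps\|u\|_p^p=\int\rho^{-\frac{(N-1)q}2}|w|^p\,dr\,dz=\|\chi\|_p^p .
\]
The level $\gamma_\eps(s)$ is then a positive multiple of $h(\lambda_0+bs)$, with a factor independent of $s$.

We let $\eps\to0$, with the problem of Step 2 as limit, identifying $v$ with $v(r)\chi(z)$. Normalized multiples of $v\chi$ give (a). To check (b), note that the last term of $Q_\eps$ has nonnegative integral in $z$ for almost every $r$. Minimizers therefore satisfy $\int(|\nabla_zw|^2-\nu w^2)=O(\eps^2)$. This bounds $\nabla_zw$ in $L^2$, and the first term of $Q_\eps$ then bounds $\partial_rw$. The supports lie in $[-\eps,\Lambda+\eps]\times\overline B$ and $p<2^*$, so a subsequence converges weakly in $H^1$ and strongly in $L^2$ and $L^p$. The limit satisfies $\int(|\nabla_zw|^2-\nu w^2)=0$. It is therefore $v\chi$, with $v\in H^1_0(0,\Lambda)$ and $\|v\|_p=1$. Dropping the last term of $Q_\eps$, we obtain (b) by lower semicontinuity.

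We fix $\eps$ so small that $\Omega$ has the required geometric properties and the diagram $\DD$ lies within distance $3\delta$ of $\DD_g$.
\medskip

\noindent\emph{Step 4: conclusion.} We have $|\gamma_\eps-g|\le3\delta(1+\max_jm_j)$ on $[0,1]$. For small $\delta$ this gives $h(\lambda_0)>0$, hence $\lambda_0>-\lambda_\Omega$, and $(i)$ follows from \eqref{Jh}.

Fix $\theta\in(0,\eta)$, independent of $\delta$, such that the corners of $g$ and the points $0,1$ are more than $2\theta$ apart. Let $\bar s$ be a corner and $I=[\bar s-\theta,\bar s+\theta]$. Let $I^\pm$ be the set of $s\in I$ for which some minimizer satisfies
\[
\big|\,\|w\|_2^2-g'_\pm(\bar s)\big|\le3\delta .
\]
These two sets are closed, because $\DD$ is compact. If $3\delta<\theta$, they cover $I$ and $\bar s\pm\theta\in I^\pm$. Since $I$ is connected, they have a common point $s$. At a fixed $s$, the masses of action ground states are proportional to the corresponding values of $\|w\|_2^2$. For small $\delta$, this proves $(ii)$.
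\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{THM:univ} to a function $g$ with a corner, with $\eta$ small. At some frequency there are two action ground states with different masses, so $\JJ>\JJ^{**}$ there by Theorem \ref{THM:general}. Let $(\lambda_-,\lambda_+)$ be a component of the open set $\{\JJ>\JJ^{**}\}$. Clearly $\lambda_-\ge-\lambda_\Omega$. By the same theorem, no action ground state with frequency in this interval is an energy ground state.

Being the largest convex minorant of a continuous function, $\JJ^{**}$ is affine on $(\lambda_-,\lambda_+)$. Let $\mu$ be its slope. Since $\JJ_{\R^N}$ is convex for $p\le2+4/N$, the bounds \eqref{sandwich} hold for $\JJ^{**}$ too.

Suppose that $\lambda_-=-\lambda_\Omega$. Testing \eqref{Jh} with a first eigenfunction gives $\JJ(\lambda)\le C(\lambda+\lambda_\Omega)^{p/(p-2)}$, so that $\JJ^{**}=0$ on $(\lambda_-,\lambda_+)$. Then $\lambda_+\le0$ by \eqref{sandwich}, and $\JJ(\lambda_+)=0$, contradicting \eqref{Jh}. Hence $\lambda_->-\lambda_\Omega$. By Theorem \ref{THM:general}, the action ground states of frequency $\lambda_-$ are energy ground states of mass $\mu$.

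Suppose that $\lambda_+=+\infty$. Then \eqref{sandwich} forces $p=2+4/N$ and $\mu=\mu_N$. But $\ee(\mu_N)=0$ on every open set \cite[Lemma 2.1]{DST}. An energy ground state of mass $\mu_N$ on $\Omega$ would thus be a compactly supported one on $\R^N$, which the maximum principle excludes. So $\lambda_+$ is finite, and the action ground states of frequency $\lambda_+$ are energy ground states of mass $\mu$ as well.
\end{proof}

\end{document}
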